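\documentclass[aps,prd,preprint,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\agh}{\alpha_{\rm gh}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{QCD effective charges from the ghost propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pinch-technique and ghost-gluon effective charges of QCD differ, in the Landau gauge, by the factor $(1-LF)^{-2}$, where $F$ is the ghost dressing function and $L$ an auxiliary form factor. Outside the asymptotic regimes this factor has been known only numerically. We recast the untruncated Schwinger-Dyson equations for $F$ and $L$ in six dimensions, and obtain an exact relation that expresses $LF$ through the first two derivatives of $F$ and one ratio of weighted averages. When the ghost-gluon kernel depends only on the gluon momentum, as in the standard extractions, the relation gives sharp two-sided bounds on the ratio of the charges at all momenta. The gluon propagator, the coupling and the vertex do not appear in them. For these kernels we also invert the equations in closed form, so that the ratio, and for a bare vertex each charge, is fixed by the ghost propagator and the convention for the gluon mass. We find that the charges merge in the infrared precisely when the ghost anomalous dimension vanishes there, and that an infrared exponent above $(\sqrt{73}-5)/8$ makes the pinch-technique charge diverge at a spacelike momentum. The bounds are compared with published lattice fits.
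\end{abstract}

\maketitle

\section{Introduction}

Large-volume lattice simulations find that the Landau-gauge gluon propagator $\Delta$ and ghost dressing function $F$ are finite in the infrared (IR)~\cite{lattice}. These data have been used to continue the QCD running coupling from the ultraviolet (UV) down to zero momentum. Two definitions are in common use. The charge $\alpha$ is built from the gluon propagator of the pinch technique (PT)~\cite{PT} and the background-field method~\cite{BFM}. The charge $\agh$ is built from the ghost-gluon vertex~\cite{Taylor}. Their ratio is controlled by a form factor $L$, which measures the difference between $F^{-1}$ and the Kugo-Ojima combination $1+G$~\cite{identity}.

Building on Ref.~\cite{ABPR}, Aguilar, Binosi and Papavassiliou extracted both charges from lattice data~\cite{ABP}. They fitted the propagators, tuned the coupling until the bare-vertex Schwinger-Dyson equations (SDEs) reproduced the data, and integrated the equation for $L$ numerically. The two charges froze at a common value, and $\alpha$ exceeded $\agh$ at intermediate momenta.

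This analysis has since been refined. In Ref.~\cite{BRR} the vertex was dressed with a function of the gluon momentum, and the leading IR and UV terms of $L$ were given. Such calculations underlie the process-independent charge of Refs.~\cite{PI,Cui}, reviewed in~\cite{Binosi}. In Ref.~\cite{BV}, $G$ was simulated directly, and the SDEs were solved with the ghost-gluon kernel in general kinematics. To our knowledge, all results on $\alpha/\agh$ at finite momenta are numerical and tied to particular inputs. Analytic bounds valid for a general gluon propagator exist for the ghost self-energy~\cite{CDV}, but they do not involve $L$.

Here we treat the ratio analytically. With $x=q^2$, we show that the untruncated SDEs imply
\be
LF=\frac23\,(\lambda\,\omega-\gamma),\qquad
\gamma=-\frac{xF'}{F},\qquad
\omega=\gamma(3+2\gamma)-\frac{x^2F''}{F}.
\label{master}
\ee
The functions $\gamma$ and $\omega$ are read off the ghost propagator. Everything else enters through $\lambda(x)$, an explicit ratio of averages taken with a positive weight. For the kernels of Refs.~\cite{ABP,BRR}, $\lambda$ is sharply bounded, and in fact completely determined, by $F$ alone. For the complete kernel the bounds involve one additional number, which vanishes for any dressing that depends only on the gluon momentum.

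The plan of the paper is the following. Section~II collects the definitions, the dynamical equations and our assumptions. In Section~III we derive Eq.~(\ref{master}), the bounds, the criterion for a common IR limit, and the closed-form solution. Section~IV applies the bounds to lattice fits, and Section~V contains our conclusions.

\section{The two charges and their dynamical equations}

We work in Euclidean space and write $D=F/x$ for the ghost propagator and $f=1/F$. The charges are~\cite{ABP}
\be
\agh=[x+m^2(x)]\,\frac{g^2}{4\pi}\,\Delta F^2,\qquad
\alpha=[x+m^2(x)]\,\frac{g^2}{4\pi}\,\frac{\Delta}{(1+G)^2},
\label{charges}
\ee
where $m^2(x)$ is a chosen running gluon mass. The identity $f=1+G+L$~\cite{identity} gives
\be
\frac{\alpha}{\agh}=\frac{1}{(1-LF)^2},
\label{ratio}
\ee
which depends neither on $m^2$ nor on the renormalization point.

Let $k$ be the gluon momentum in the ghost self-energy, $p=k+q$, $y=k^2$ and $z=p^2$. Let $c$ and $s$ be the cosine and sine of the angle $\theta$ between $k$ and $q$. Dropping terms proportional to $k_\sigma$, which the transverse gluon annihilates, the complete ghost-gluon kernel is
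\be
H_{\sigma\nu}=h(y)\left[A_1\delta_{\sigma\nu}+A_2\,q_\sigma q_\nu+A_4\,q_\sigma k_\nu\right],\qquad A_i=A_i(x,y,z).
\ee
The positive factor $h$ is arbitrary. We define
\be
T(y)=g^2C_{\rm A}\,h(y)\Delta(y),\qquad B=A_1+xA_2+(k\cdot q)A_4 ,
\ee
where $C_{\rm A}$ is the adjoint Casimir. The untruncated SDEs, given in Eqs.~(14), (15) and (17) of Ref.~\cite{BV}, then take the Euclidean form
\begin{align}
f(x)&=Z_c-\int_k s^2\,T(y)D(z)\,B,\label{sdeF}\\
L(x)&=\frac13\int_k T(y)D(z)\left\{(4c^2-1)A_1-s^2\left[3xA_2+4(k\cdot q)A_4\right]\right\}.\label{sdeL}
\end{align}
Here $\int_k=\int d^4k/(2\pi)^4$, and the angular integrals are done first. A cutoff on $|k|$ is understood, and is removed with $Z_c$ adjusted.

We call the kernel \emph{factorized} if $A_1=1$ and $A_2=A_4=0$, with any $h$. Reference~\cite{ABP} uses this form with $h=1$, and Ref.~\cite{BRR} uses it with a dressed $h$ (see also~\cite{Cui}).

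Besides $\gamma$, we need a second logarithmic slope of the ghost,
\be
\widetilde F=F-xF'=-x^2D',\qquad
\kappa=-\frac{x\widetilde F'}{\widetilde F}=\frac{x^2F''}{F-xF'} .
\label{kappa}
\ee
For a pure power $F\propto x^{-\kappa_0}$ one has $\gamma=\kappa=\kappa_0$. Let $\kappa_-$ and $\kappa_+$ be the infimum and supremum of $\kappa$ over $x>0$. We assume:
\begin{itemize}
\item[(i)] $F$ is positive, twice continuously differentiable, non-increasing and convex, and $\kappa_+<1$.
\item[(ii)] $T$ is continuous, non-negative and not identically zero, and the integrals $\int_0^1 yT\,dy$ and $\int_1^\infty yT|D'|\,dy$ are finite.
\end{itemize}
Condition (i) can be tested on the ghost data, as we do in Section~IV. Condition (ii) only expresses positivity and convergence. Neither requires IR finiteness.

Convexity gives $\kappa_-\ge0$. From $D(x)=\int_x^\infty \widetilde F\,dz/z^2$ and $\widetilde F=(1+\gamma)F$ we get
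\be
\frac1{1+\gamma(x)}=\int_1^\infty\frac{da}{a^2}\,\frac{\widetilde F(ax)}{\widetilde F(x)},
\qquad\text{hence}\qquad \kappa_-\le\gamma\le\kappa_+ .
\label{gamma}
\ee
Direct differentiation also gives
\be
D''=(2+\kappa)\frac{|D'|}{x},\qquad
xF\,(xf''+3f')=x\gamma'+\gamma(2+\gamma)=\omega .
\label{omega}
\ee

\section{Effective charges from the ghost propagator}

We first bring the two SDEs to a common form with a positive measure. The bounds, the IR limit and the closed-form solution all follow from it.

\subsection{The dynamical equations in six dimensions}

The factor $s^2$ in Eq.~(\ref{sdeF}) turns the angular measure $\sin^2\theta\,d\theta$ into $\sin^4\theta\,d\theta$, which is that of six dimensions. Such shifts of dimension are familiar from Feynman integrals~\cite{Tarasov}. Using $d^4k=4\pi k^3dk\,s^2d\theta$ and $d^6k=\frac{8\pi^2}{3}k^5dk\,s^4d\theta$, we have for any $\Phi(x,y,z)$
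\be
\int_k s^2\,T\,\Phi=\int d^6k\;t(y)\,\Phi,\qquad t(y)=\frac{3\,T(y)}{32\pi^5y}\ge0 .
\ee
From now on $k$ and $q$ are six-vectors, and $\nabla$ is the gradient in $q$ at fixed $k$. The symbols $\partial_x$ and $\partial_z$ denote partial derivatives in the variables $(x,y,z)$, with $k\cdot q=(z-x-y)/2$. Consider the two combinations
\be
\rho=xf''+3f',\qquad \sigma=\frac{3L}{2x}+f' .
\label{rhosigma}
\ee
The first is $\frac14\nabla^2f$, so Eq.~(\ref{sdeF}) gives
\be
\rho=-\frac14\int d^6k\;t\,\nabla^2(DB).
\label{rho1}
\ee

To treat the second we use $\partial_\theta=-2|k||q|\,s\,\partial_z$, together with $d(s^3c)=s^2(4c^2-1)\,d\theta$ and $d(s^5)=5s^4c\,d\theta$. Integrating by parts,
\begin{align}
\int_0^\pi d\theta\,s^2(4c^2-1)\,\Phi&=2\int_0^\pi d\theta\,s^4\,(k\cdot q)\,\partial_z\Phi,\label{ibp1}\\
\int_0^\pi d\theta\,s^4\,\frac{k\cdot q}{x}\,\Phi&=\frac25\int_0^\pi d\theta\,s^4\;ys^2\,\partial_z\Phi .\label{ibp2}
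\end{align}
The first identity puts Eq.~(\ref{sdeL}) into the six-dimensional measure:
\be
\frac{3L}{2x}=\int d^6k\;t\left[\frac{k\cdot q}{x}\,\partial_z(DA_1)-\frac32DA_2-2\,\frac{k\cdot q}{x}\,DA_4\right].
\label{L6}
\ee
Differentiating Eq.~(\ref{sdeF}) at fixed $y$ and $\theta$ gives
\be
f'=-\int d^6k\;t\left[\partial_x+\Big(1+\frac{k\cdot q}{x}\Big)\partial_z\right](DB).
\ee
In the sum of these two equations, the terms $(k\cdot q/x)\,\partial_z(DA_1)$ cancel. Since $\partial_z(k\cdot q)=1/2$ and $(k\cdot q)^2/x=yc^2$, the remaining integrand is $t$ times
\[
-(\partial_x+\partial_z)(DB)-(k\cdot q)\,\partial_z(DA_2)-\frac32DA_2-yc^2\,\partial_z(DA_4)-\frac52\,\frac{k\cdot q}{x}\,DA_4 .
\]
By Eq.~(\ref{ibp2}), the last term may be replaced by $-ys^2\partial_z(DA_4)$. Therefore
\be
\sigma=-\int d^6k\;t\left[(\partial_x+\partial_z)(DB)+(k\cdot q)\,\partial_z(DA_2)+\frac32DA_2+y\,\partial_z(DA_4)\right].
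\label{sigma1}
\ee

We now separate the derivatives that act on $D$. We have $\nabla D=2pD'$, $D=z|D'|/(1+\gamma)$ and, by Eq.~(\ref{omega}),
\[
-\tfrac14\nabla^2D=-(zD''+3D')=(1-\kappa)|D'|,
\]
with $\gamma$ and $\kappa$ evaluated at $z$. Equations~(\ref{sigma1}) and (\ref{rho1}) become
\be
\sigma=\int d^6k\;t\,|D'|B\,(1+\delta_1),\qquad
\rho=\int d^6k\;t\,|D'|B\,(1-\kappa+\delta_2),
\label{pair}
\ee
where
\begin{align}
B\,\delta_1&=(k\cdot q)A_2+yA_4-\frac{z}{1+\gamma}\left[(\partial_x+\partial_z)B+(k\cdot q)\,\partial_zA_2+\frac32A_2+y\,\partial_zA_4\right],\nonumber\\
B\,\delta_2&=p\cdot\nabla B-\frac{z\,\nabla^2B}{4(1+\gamma)} .
\label{deltas}
\end{align}
No derivative with respect to $y$ occurs at fixed $x$ and $z$, so $\delta_1$ and $\delta_2$ do not depend on the choice of $h$. Both vanish for a factorized kernel.

These steps require some regularity of the kernel. The following is sufficient, and holds trivially in the factorized case.
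\begin{itemize}
\item[(iii)] The $A_i$ are twice continuously differentiable for $x,y,z>0$, and $B>0$. For $x$ in any compact subset of $(0,\infty)$, the quantities $B$, $|p||\nabla B|$, $\delta_1$ and $\delta_2$ are bounded.
\end{itemize}
Indeed, Eq.~(\ref{kappa}) gives $|D'|=O(|p|^{-4-2\kappa_+})$ as $p\to0$, which is integrable in six dimensions. The flux of $\nabla(DB)$ through a small sphere around $p=0$ is $O(|p|^{2-2\kappa_+})$, so no delta function arises in Eq.~(\ref{rho1}). By (ii), $t$ is integrable at $k=0$, and the integrals (\ref{pair}) converge at large $k$, locally uniformly in $x$. Finally, since $x^2\rho=(x^3f')'$, convergence of $f$ and $\rho$ as the cutoff is removed implies that of $f'$. Equations~(\ref{pair}) thus hold in the limit, and $\rho$, $\sigma$ and $L$ are continuous.

\subsection{Bounds at all momenta}

Let $\av{\cdots}$ denote the average over $k$, at fixed $q$, with the positive weight $t\,|D'|B$. Dividing the two equations (\ref{pair}), we obtain
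\be
\lambda\equiv\frac{\sigma}{\rho}=\frac{1+\av{\delta_1}}{1-\av{\kappa}+\av{\delta_2}} .
\label{lambda}
\ee
Equation~(\ref{rhosigma}) reads $L=\frac23x(\lambda\rho-f')$. Multiplying by $F$ and using Eq.~(\ref{omega}) gives Eq.~(\ref{master}).

Suppose that $|\av{\delta_1}|$ and $|\av{\delta_2}|$ do not exceed a number $\varepsilon<1-\kappa_+$. Then $\rho>0$, hence $\omega>0$, and we arrive at our main inequality:
\be
\frac23(\lambda_-\omega-\gamma)\;\le\; LF\;\le\;\frac23(\lambda_+\omega-\gamma),\qquad
\lambda_\pm=\frac{1\pm\varepsilon}{1-\kappa_\pm\mp\varepsilon}.
\label{bound}
\ee
For factorized kernels $\varepsilon=0$, and it becomes
\be
\frac23\left[\frac{\omega}{1-\kappa_-}-\gamma\right]\le LF\le\frac23\left[\frac{\omega}{1-\kappa_+}-\gamma\right].
\label{bound0}
\ee
\emph{This holds at every momentum, whatever the gluon propagator, the coupling and the dressing $h$.} It involves only the ghost propagator.

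The bounds (\ref{bound0}) are sharp. Take $F=x^{-\kappa_0}$ and $T=\tau y^{2\kappa_0-1}$ with $0<\kappa_0<1$, which satisfy (i) and (ii). By scaling, Eq.~(\ref{sdeF}) gives $f(x)-f(0)=C\tau x^{\kappa_0}$, and Eq.~(\ref{pair}) shows that $C$ is finite and positive. The choice $f(0)=0$, $\tau=1/C$ is thus a solution. It has $\kappa_\pm=\kappa_0$, so both bounds are attained, with
\be
LF=\frac{2\kappa_0(1+2\kappa_0)}{3(1-\kappa_0)} .
\label{power}
\ee

For factorized kernels we can also fix the sign of $L$. Equation~(\ref{L6}) reduces to $L=\frac23\int d^6k\,t\,(k\cdot q)D'(z)$. Since $D''>0$, the function $D'(z)$ increases with $c$, and pairing $c$ with $-c$ gives $L>0$. On the other side, we insert $\omega\le\gamma(3+2\gamma)$ and $\gamma\le\kappa_+$ into Eq.~(\ref{bound0}):
\be
0<LF\le\frac{2\gamma\,(2+\kappa_++2\gamma)}{3(1-\kappa_+)}\le\frac{2\kappa_+(2+3\kappa_+)}{3(1-\kappa_+)} .
\label{uniform}
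\ee
The last expression is below unity when $\kappa_+<1/3$. \emph{In that case $1+G=f(1-LF)$ never vanishes, and $\alpha>\agh$ at all $x>0$.} This proves the ordering seen numerically in Ref.~\cite{ABP}.

There is also an integrated form, in which $F''$ enters only through $\kappa_\pm$. Let $F(0)$ be finite. Convexity gives $0\le-xF'\le F(0)-F(x)$, so $\gamma(0)=0$. Put $\ell=\ln[F(0)/F(x)]=\int_0^x\gamma\,dy/y$. By Eq.~(\ref{omega}), $\int_0^x\omega\,dy/y$ lies between $\gamma+2\ell$ and $\gamma+(2+\kappa_+)\ell$. Integrating Eq.~(\ref{bound0}) with $\kappa_-\ge0$, we find
\be
\frac23\,(\ell+\gamma)\;\le\;\int_0^x\frac{dy}{y}\,L(y)F(y)\;\le\;\frac23\,\frac{(1+2\kappa_+)\,\ell+\gamma}{1-\kappa_+}.
\label{sumrule}
\ee
The IR enhancement of the ghost therefore forces a minimum total separation of the two charges.

As a check, set $\lambda=1$ in Eq.~(\ref{master}). In the UV, $\omega\simeq2\gamma$ and $\gamma\simeq9\alpha/16\pi$ for $SU(3)$, so $LF\simeq3\alpha/8\pi$. In the IR, the known expansion $F/F(0)\simeq1+\frac{3}{16\pi}\widehat d(0)\,x\ln x$, with $\widehat d(0)=g^2\Delta(0)F^2(0)/4\pi$, gives $\omega\simeq3\gamma$ and $LF\simeq-\widehat d(0)\,x\ln x/4\pi$. Both results agree with Ref.~\cite{BRR}.

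\subsection{The deep infrared}

Consider the complete kernel, and suppose that at small $x$ we have $1+G>0$ and $\varepsilon<\min(1/3,\,1-\kappa_+)$. Then
\be
\lim_{x\to0}\frac{\alpha}{\agh}=1\qquad\Longleftrightarrow\qquad\lim_{x\to0}\gamma=0 .
\label{iff}
\ee
Since $LF<1$, the left side is equivalent to $LF\to0$. If $\gamma\to0$, then $0<\omega\le\gamma(3+2\gamma)$ and Eq.~(\ref{bound}) give $LF\to0$.

For the converse, put $\lambda_0=(1-\varepsilon)/(1+\varepsilon)>1/2$ and $b=2-1/\lambda_0>0$. Equations~(\ref{bound}) and (\ref{omega}) give
\[
\tfrac32LF\ge\lambda_0(x\gamma'+b\gamma)=\lambda_0\,x^{1-b}(x^b\gamma)' .
\]
We multiply by $x^{b-1}$ and integrate from the origin, where $x^b\gamma$ vanishes. The result is
\be
\gamma(x)\le\frac{3}{2b\lambda_0}\,\sup_{y\le x}L(y)F(y),
\ee
which proves Eq.~(\ref{iff}).

In particular, when $\Delta(0)$ and $F(0)$ are finite the charges freeze at the same value, and the approach is $\alpha/\agh-1=O(\gamma)$. The coincidence found in Refs.~\cite{ABPR,ABP} thus does not rest on a bare vertex or on the form of the gluon propagator.

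For factorized kernels we can also say what happens when $\kappa(x)\to\kappa_0>0$ as $x\to0$. Dominated convergence in Eq.~(\ref{gamma}) gives $\gamma\to\kappa_0$, hence $\omega\to\kappa_0(2+\kappa_0)$. Since $xF\to0$, the total weight $\sigma\ge\rho=\omega/(xF)$ diverges.

The weight of a region $z>z_0$ instead stays bounded. For $x<z_0/4$ one has $z/4\le y\le9z/4$ there, so $|D'(z)|$ is at most a constant times $|D'(y)|$, and (ii) applies. The average in Eq.~(\ref{lambda}) therefore concentrates at $z=0$, and $\av{\kappa}\to\kappa_0$. It follows that $LF$ tends to the value (\ref{power}), which exceeds unity when
\be
\kappa_0>\kappa_*=\frac{\sqrt{73}-5}{8}\simeq0.443 .
\ee
In the UV, $\gamma\to0$ by asymptotic freedom, so $LF\to0$ by Eq.~(\ref{uniform}). By continuity $1+G$ has a zero in between. \emph{For $\kappa_0>\kappa_*$ the PT charge diverges at a finite spacelike momentum}, provided $\Delta>0$. The exponent $\kappa_0\simeq0.595$ of the bare-vertex scaling solution~\cite{scaling} lies in this range, so the conclusion applies to any such solution that satisfies (i).

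\subsection{Solution in closed form}

Let the kernel be factorized, and let $F(0)$ and $\int_0^\infty T^2dy$ be finite, as for the lattice propagators. Equations~(\ref{pair}) are then convolutions in $\mathbb{R}^6$:
\be
\sigma=t*|D'|,\qquad\rho=t*N,\qquad N=(1-\kappa)|D'|=|D'|-F'' .
\label{conv}
\ee
On radial functions, the unitary Fourier transform is the self-inverse Hankel transform
\be
(\Hk\phi)(r)=\frac1{r^2}\int_0^\infty dq\,q^3J_2(qr)\,\phi(q),
\ee
and $\Hk(\phi*\psi)=(2\pi)^3\,\Hk\phi\,\Hk\psi$. This rule applies to Eq.~(\ref{conv}), because $t$ is square integrable, while $|D'|$ and $N$ are bounded by $F(0)/z^2$ and so belong to $L^1+L^2$.

Integrating $\widetilde F'=-zF''$ gives
\[
|D'(z)|=\frac1{z^2}\Big[F(\infty)+\int_z^\infty dw\,wF''(w)\Big].
\]
Using $\int_0^ZJ_2(a)\,da/a=\frac12-J_1(Z)/Z$, we obtain $\Hk|D'|=u/2r^2$ and $\Hk N=v/2r^2$, where, with $Z=r\sqrt w$,
\begin{align}
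u(r)&=F(\infty)+\int_0^\infty dw\,wF''(w)\left[1-\frac{2J_1(Z)}{Z}\right],\nonumber\\
v(r)&=F(\infty)+\int_0^\infty dw\,wF''(w)\left[1-\frac{2J_1(Z)}{Z}-J_2(Z)\right].
\end{align}
Both integrals converge absolutely, since $\int_0^\infty wF''dw=F(0)-F(\infty)$.

To invert Eq.~(\ref{conv}) we must show that $v$ has no zeros. We use the standard identities $2J_1/Z=J_0+J_2$, $J_0+2\sum_{n\ge1}J_{2n}=1$ and $J_0^2+2\sum_{n\ge1}J_n^2=1$~\cite{Watson}. By the first two, the bracket in $v$ equals $2\sum_{n\ge2}J_{2n}(Z)$. This is positive for $0<Z\le4$, because $J_n>0$ on $(0,n]$. For $Z>2$, the third identity and the Cauchy-Schwarz inequality give
\[
\left|\frac{2J_1}{Z}+J_2\right|\le\left[\frac12\Big(1+\frac4{Z^2}\Big)\right]^{1/2}<1 .
\]
The bracket is thus positive for all $Z>0$. Since $F''\ge0$ and $F>0$, we conclude that $v>0$.

Dividing by $\Hk N$ and transforming back, we find
\be
L=\frac{2x}{3}\left\{\Hk\Big[\frac uv\,\Hk\rho\Big]-f'\right\},\qquad
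g^2C_{\rm A}\,h\,\Delta=\frac{8\pi^2}{3}\,x\;\Hk\Big[\frac{r^2}{v}\,\Hk\rho\Big].
\label{closed}
\ee
The right-hand sides contain only $F$. Any two choices of gluon propagator, coupling and $h$ that reproduce the same $F$ therefore give \emph{exactly} the same $L$, $G$ and $\alpha/\agh$.

For $h=1$, the setting of Ref.~\cite{ABP}, inserting Eq.~(\ref{closed}) into Eq.~(\ref{charges}) gives both charges, including their freezing value, in terms of $F$ and $m^2$. No coupling has to be tuned. In practice the second formula involves higher derivatives of $F$ than the first, and will be more sensitive to noise.

\section{Confronting the bounds with the lattice}

The numbers in this section come from direct substitution into published fitting formulas. At $\mu=4$~GeV, Ref.~\cite{ABP} describes the quenched $SU(3)$ ghost data by
\be
F=2.89-1.98\,\nu,\qquad\nu=\frac{(x/x_1)^{0.8}}{1+(x/x_1)^{0.8}},\qquad x_1=0.36\ {\rm GeV}^2 .
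\label{fit}
\ee
We take this form at all momenta. Using $x\nu'=0.8\,\nu(1-\nu)$, we get
\be
x^2F''=1.584\,\nu(1-\nu)(0.2+1.6\,\nu),\qquad\widetilde F=2.89-0.396\,\nu-1.584\,\nu^2 .
\ee
The fit is convex, with $\kappa_-=0$. Moreover,
\[
\widetilde F-4x^2F''=2.89-1.6632\,\nu-10.4544\,\nu^2+10.1376\,\nu^3
\]
attains its minimum on $[0,1]$ at $\nu\simeq0.76$, where it equals $0.038$ and is positive. Hence $\kappa_+<1/4$, and condition (i) holds.

For every factorized kernel that reproduces Eq.~(\ref{fit}) we therefore have $1\le\lambda\le4/3$, the PT charge has no spacelike pole, and $\alpha>\agh$ at all $x>0$. At $q=600$~MeV, where $\nu=1/2$, we have $F=1.90$, $\gamma=0.2084$ and $\omega=0.5037$. Equation~(\ref{bound0}) then gives
\be
0.196\le LF\le0.309,\qquad1.55\le\frac{\alpha}{\agh}\le2.10 .
\label{numbers}
\ee
Within this class of kernels, the charges differ by at least $55\%$ at this momentum, and no change of gluon propagator, coupling or $h$ can reduce the gap.

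The bounds also provide a test of the factorized kernel itself. The direct simulation of Ref.~\cite{BV} is summarized by the fit in its Eq.~(34), which gives $L=0.065$ at $600$~MeV for $\mu=4.3$~GeV. Normalized at that point, Eq.~(\ref{fit}) gives $F=1.92$. Thus $LF\simeq0.12$, which lies below the range (\ref{numbers}). By Eq.~(\ref{master}) this corresponds to $\lambda\simeq0.78$, and by Eq.~(\ref{bound}) it requires $\varepsilon\gtrsim0.12$.

Taken at face value, the two fits cannot both be reproduced by any vertex that depends only on the gluon momentum. This agrees with the finding of Ref.~\cite{BV} that form factors in general kinematics bring the SDE closer to the lattice. The comparison is only indicative, however. The fits come from different ensembles, we have not propagated errors, and the lattice $L$ involves a fitted subtraction constant. A firm test should use $F$ and $L$ from the same configurations, preferably through the integrated form (\ref{sumrule}).

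\section{Conclusions and outlook}

We have derived an exact relation, Eqs.~(\ref{master}) and (\ref{lambda}), between the ratio of the two Landau-gauge effective charges and the ghost propagator. For factorized kernels it replaces the numerical determination of that ratio by the sharp bounds (\ref{bound0}) and the closed formula (\ref{closed}), neither of which needs the gluon propagator, the coupling or a vertex model. For the complete kernel it gives the bounds (\ref{bound}) and the criterion (\ref{iff}) for a common IR limit, in terms of the single number $\varepsilon$.

We have not computed $\varepsilon$, and the statements for the complete kernel are conditional on its size and on the regularity condition (iii). It could be obtained by inserting existing form factors into Eq.~(\ref{deltas}). Our results also leave open the convention for $m^2(0)$, which sets the absolute freezing value, and the continuation to other gauges. Finally, for factorized kernels the largest $\kappa_+$ that guarantees a pole-free PT charge lies between $1/3$ and $\kappa_*$, and its exact value remains to be found.

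\end{document}
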